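\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\def\sfD{\mathsf{D}}
\def\sfJ{\mathsf{J}}
\def\sfK{\mathsf{K}}
\def\sfX{\mathsf{X}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\thick}{thick}

\title{Evaluation maps detect proxy-small objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{compactly generated triangulated category, evaluation map, localization, proxy-small object}
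\subjclass[2020]{18G80 (primary); 13D09 (secondary)}

\begin{document}

\begin{abstract}
\noindent We give a short proof of the theorem of Briggs, Iyengar, and Stevenson that characterizes proxy-small objects by the preservation of coproducts and relates them to localizations of module categories. Both directions come from one computation with a filtered colimit of perfect modules.
\end{abstract}

\maketitle

\section{Introduction}

An object of a triangulated category is proxy-small when it finitely builds compact objects which, in turn, build it. Dwyer, Greenlees, and Iyengar \cite{DGIa,DGIb} isolated this condition, which lets one do Morita theory with non-compact objects such as the residue field of a singular local ring. It also carries geometric information: Pollitz \cite{Pol} showed that it detects the complete intersection property. Its categorical meaning was explained by Briggs, Iyengar, and Stevenson \cite{BIS}, whose theorem has since been given an analogue for $t$-structures \cite{HLLP}. In this note we prove their theorem in about a page.

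Let $P$ be an object of an enhanced compactly generated triangulated category $\sfK$, and let $E$ be its derived endomorphism ring. According to \cite[Theorem~4.3]{BIS}, the object $P$ is proxy-small exactly when $\loc(P)$ is generated by compact objects of $\sfK$ and $\RHom_\sfK(P,-)\otimes_E P$ preserves coproducts. In that case $-\otimes_E P$ is a product preserving localization from $\sfD(E)$ onto $\loc(P)$. Conversely, a localization from a module category onto a subcategory generated by compact objects of $\sfK$ sends the free module to a proxy-small object \cite[Theorem~2.10 and Corollary~4.7]{BIS}.

In \cite{BIS} the two directions of the characterization have separate proofs. The forward direction introduces a second module category, over the proxies, compares it with $\sfD(E)$ through a bimodule, and constructs an additional left adjoint. The converse first shows that $\loc(P)$ is smashing, using Brown representability for well generated categories, and ends by writing a module as a filtered colimit of perfect ones. For a single proxy $x$ there is an older and more direct route to the forward direction \cite[Theorem~4.10]{DGIa}; see also \cite[\S6]{Gre}. There one tests the evaluation map $\RHom_\sfK(P,X)\otimes_E P\to X$ against $x$, by way of tensor products with the $E$-module $\RHom_\sfK(x,P)$.

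Our observation is that the filtered colimit in the last step of \cite{BIS} can do all the work by itself. It shows that a compact object $x$ lies in $\thick(P)$ if and only if $\Hom(x,-)$ inverts every evaluation map (Lemma~\ref{lem:key}). The characterization, the localization, and the preservation of products then take a few lines each (Theorem~\ref{thm:main}). We need no second module category, no module structure on $\RHom_\sfK(x,P)$, no representability theorem, and no smashing localization. The last section, on which the main theorem does not depend, recovers the smashing theorem of \cite{BIS} from the triangle identities.

\section{Compact objects and the evaluation map}

Throughout, $\sfK$ is the homotopy category of a compactly generated stable $\infty$-category, and colimits are formed in the latter. We write $\Hom$ for groups of morphisms in a homotopy category, $\RHom$ for mapping spectra, and $\sfK^\mathrm{c}$ for the compact objects. The thick and the localizing subcategory generated by $\sfX$ are $\thick(\sfX)$ and $\loc(\sfX)$. A \emph{localization} is an exact functor with a fully faithful right adjoint, that is, one for which the counit is invertible. These conventions and the next definition are those of \cite{BIS}.

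\begin{defn}
We call $P\in\sfK$ \emph{proxy-small} if it belongs to $\loc(\mathbf{p})$ for some set $\mathbf{p}\subseteq\thick(P)\cap\sfK^\mathrm{c}$, which is then a set of \emph{proxies}.
\end{defn}

If $P$ is proxy-small we may take $\mathbf{p}=\thick(P)\cap\sfK^\mathrm{c}$. This choice is closed under all suspensions and has $\loc(\mathbf{p})=\loc(P)$. In particular, a proxy-small object satisfies
\begin{equation}\label{eq:gen}
\loc(P)=\loc(\loc(P)\cap\sfK^\mathrm{c}).
\end{equation}

Now let $P$ be any object, set $E=\RHom_\sfK(P,P)$, and consider the adjoint pair
\[
F=-\otimes_E P\colon \sfD(E)\longrightarrow\sfK
\qquad\text{and}\qquad
G=\RHom_\sfK(P,-)\colon\sfK\longrightarrow\sfD(E).
\]
Its unit is $\eta$, and its counit is the \emph{evaluation map} $\varepsilon\colon FG\to\id_\sfK$. The functor $F$ preserves colimits and sends $E$ to $P$, so it takes values in $\loc(P)$. A module is \emph{perfect} if it lies in $\thick(E)$. We use two standard facts.

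\begin{itemize}
\item[(A)] The functors $F$ and $G$ restrict to inverse equivalences between $\thick(E)$ and $\thick(P)$. Indeed, $\eta_E$ and $\varepsilon_P$ are invertible, and the objects at which $\eta$, or $\varepsilon$, is invertible form a thick subcategory.
\item[(B)] Over any ring spectrum, perfect modules are compact and each module is a filtered colimit of perfect ones \cite[Proposition~7.2.4.2]{HA}. For a compact object $x$, the functor $\Hom(x,-)$ commutes with filtered colimits \cite[Proposition~1.4.4.1]{HA}.
\end{itemize}

Here is the computation on which everything rests.

\begin{lem}\label{lem:key}
For a compact object $x$ of $\sfK$ the following are equivalent:
\begin{itemize}
\item[(a)] $x$ lies in $\thick(P)$;
\item[(b)] $\Hom(x,\varepsilon_X)$ is bijective for every $X\in\sfK$;
\item[(c)] $x$ is a retract of $FM$ for some $M\in\sfD(E)$.
\end{itemize}
\end{lem}

\begin{proof}
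Write a module $M$ as a filtered colimit of perfect modules $M_i$. Since $F$ preserves colimits and $x$ is compact,
\begin{equation}\label{eq:colim}
\Hom(x,FM)=\colim_i\Hom(x,FM_i).
\end{equation}

(a)$\Rightarrow$(b). By (A) we may assume $x=Fa$ with $a$ perfect, and each map $F\colon\Hom(a,M_i)\to\Hom(Fa,FM_i)$ is bijective. Passing to the colimit, using the compactness of $a$ and \eqref{eq:colim}, we get
\begin{equation}\label{eq:ff}
F\colon\Hom(a,M)\xrightarrow{\ \sim\ }\Hom(Fa,FM)\qquad\text{for all }M\in\sfD(E).
\end{equation}
The adjunction bijection is the composite
\[
\Hom(a,GX)\xrightarrow{\ F\ }\Hom(Fa,FGX)\xrightarrow{\ \Hom(Fa,\varepsilon_X)\ }\Hom(Fa,X).
\]
The first map is bijective by \eqref{eq:ff}, and hence so is the second.

(b)$\Rightarrow$(c). Lift $\id_x$ along $\varepsilon_x\colon FGx\to x$.

(c)$\Rightarrow$(a). By \eqref{eq:colim} a split monomorphism $x\to FM$ factors through some $FM_i$. So $x$ is a retract of $FM_i$, which lies in $\thick(P)$.
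\end{proof}

\begin{rem}
The idea of testing $\varepsilon$ against compact objects of $\thick(P)$ is due to Dwyer, Greenlees, and Iyengar \cite{DGIa}. The argument for (c)$\Rightarrow$(a) is that of \cite[Lemma~4.1]{BIS}, and is of a kind familiar from Neeman's work \cite[\S2]{Nee}. What we add is that the one formula \eqref{eq:colim} gives both, along with \eqref{eq:ff}, and that nothing else is required.
\end{rem}

\section{The characterization and the correspondence}

We can now prove \cite[Theorems~2.10 and 4.3]{BIS} together, in a single cycle of implications. The latter theorem is the equivalence of (1) and (2) below.

\begin{thm}\label{thm:main}
For $P\in\sfK$ and $E=\RHom_\sfK(P,P)$ the following are equivalent:
\begin{itemize}
\item[(1)] $P$ is proxy-small;
\item[(2)] \eqref{eq:gen} holds and $\RHom_\sfK(P,-)\otimes_E P$ preserves coproducts;
\item[(3)] \eqref{eq:gen} holds and $-\otimes_E P\colon\sfD(E)\to\loc(P)$ is a localization;
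\item[(4)] \eqref{eq:gen} holds and each object of $\loc(P)\cap\sfK^\mathrm{c}$ is a retract of $M\otimes_E P$ for some $E$-module $M$.
\end{itemize}
When these conditions hold, the localization in \textup{(3)} preserves products.
\end{thm}

\begin{proof}
Set $\mathbf{p}=\thick(P)\cap\sfK^\mathrm{c}$.

(1)$\Rightarrow$(2). We have already noted \eqref{eq:gen}. For a family $(X_\lambda)$ in $\sfK$, the canonical map $c$ fits into a commutative triangle
\[
\begin{tikzcd}[column sep=small]
\bigoplus_\lambda FGX_\lambda \arrow[rr,"c"] \arrow[dr,"\bigoplus\varepsilon"'] & & FG\bigl(\bigoplus_\lambda X_\lambda\bigr) \arrow[dl,"\varepsilon"] \\
& \bigoplus_\lambda X_\lambda &
\end{tikzcd}
\]
For $x\in\mathbf{p}$ the functor $\Hom(x,-)$ inverts both slanted maps, by Lemma~\ref{lem:key} and the compactness of $x$, so it inverts $c$. The cone of $c$ is therefore right orthogonal to $\loc(\mathbf{p})=\loc(P)$. It also lies in $\loc(P)$, so it is zero.

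(2)$\Rightarrow$(3). As $FG$ preserves coproducts, the objects $X$ with $\varepsilon_X$ invertible form a localizing subcategory. It contains $P$, so the counit is invertible on $\loc(P)$.

(3)$\Rightarrow$(4). Every $x\in\loc(P)$ is isomorphic to $FGx$.

(4)$\Rightarrow$(1). Lemma~\ref{lem:key} gives $\loc(P)\cap\sfK^\mathrm{c}\subseteq\mathbf{p}$, so $P\in\loc(\mathbf{p})$ by \eqref{eq:gen}.

Finally, assume (1) and let $M=\prod_\lambda M_\lambda$ in $\sfD(E)$. Consider the natural map
\[
\Hom(Y,FM)\longrightarrow\prod_\lambda\Hom(Y,FM_\lambda).
\]
If $Y\in\mathbf{p}$, then $Y\cong Fa$ with $a$ perfect, and \eqref{eq:ff} identifies this map with the bijection $\Hom(a,M)\to\prod_\lambda\Hom(a,M_\lambda)$. Both sides are cohomological in $Y$ and turn coproducts into products, so the map is bijective for all $Y$ in $\loc(\mathbf{p})=\loc(P)$. Thus $FM$ is the product of the $FM_\lambda$ in $\loc(P)$.
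\end{proof}

\begin{ex}
Condition \eqref{eq:gen} cannot be left out of (3) or (4). For $P=\QQ$ in $\sfD(\ZZ)$, the functor $F$ is an equivalence from $\sfD(\QQ)$ to $\loc(\QQ)$. But $\loc(\QQ)$ contains no non-zero perfect complex of abelian groups, so $\QQ$ is not proxy-small; cf.\ \cite[Example~6.6]{BIS}.
\end{ex}

The correspondence with presentations \cite[Corollary~4.7 and Slogan~4.10]{BIS} follows in the same way. The ring spectrum below need not be the endomorphism ring of $P$.

\begin{cor}
Let $\sfJ$ be a localizing subcategory generated by compact objects of $\sfK$, and let $P\in\sfJ$. Then $P$ is proxy-small with $\loc(P)=\sfJ$ if and only if $P\cong\pi(A)$ for some ring spectrum $A$ and some localization $\pi\colon\sfD(A)\to\sfJ$.
\end{cor}

\begin{proof}
If $P$ is proxy-small and generates $\sfJ$, take $A=E$ and $\pi=F$ and apply Theorem~\ref{thm:main}. Conversely, a localization $\pi$ is essentially surjective and preserves colimits, also when viewed as a functor to $\sfK$. By (B), each $x\in\sfJ\cap\sfK^\mathrm{c}$ is therefore a filtered colimit of objects $\pi(M_i)$ with $M_i$ perfect. Being compact, $x$ is a retract of one of them, so $x\in\thick(P)$. Hence $\sfJ\cap\sfK^\mathrm{c}$ is a set of proxies for $P$, and $\loc(P)=\sfJ$.
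\end{proof}

\section{Smashing subcategories}

A localizing subcategory is \emph{smashing} if its inclusion has a right adjoint that preserves coproducts; this adjoint is its \emph{acyclization functor}. To remove \eqref{eq:gen} from the characterization under the telescope conjecture one needs \cite[Theorem~3.5]{BIS}, which we now prove by the classical argument for idempotent adjunctions. Applied to a proxy-small object, it also gives the effective constructibility of \cite[Theorem~4.10]{DGIa} and \cite[Proposition~2.16]{BIS}.

\begin{prop}\label{prop:smashing}
If $FG$ preserves coproducts, then it is right adjoint to the inclusion of $\loc(P)$ in $\sfK$. In particular, $\loc(P)$ is smashing.
\end{prop}

\begin{proof}
The map $\varepsilon$ is invertible on $\loc(P)$, by the proof of (2)$\Rightarrow$(3) above, which did not use \eqref{eq:gen}. So $\varepsilon_{FGX}$ is invertible for every $X\in\sfK$. The triangle identities read
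\[
\varepsilon_{FGX}\circ F\eta_{GX}=\id=FG(\varepsilon_X)\circ F\eta_{GX},
\]
so $FG(\varepsilon_X)$ is invertible too. The cone $C$ of $\varepsilon_X$ thus has $FGC=0$. Since $GC$ is a retract of $GFGC$, it vanishes, which means that $C$ is right orthogonal to $\loc(P)$. Hence $\varepsilon_X$ induces a bijection $\Hom(Y,FGX)\to\Hom(Y,X)$ for all $Y\in\loc(P)$.
\end{proof}

This yields \cite[Corollary~4.6]{BIS}.

\begin{cor}
Assume that all smashing subcategories of $\sfK$ are generated by compact objects of $\sfK$. Then the proxy-small objects are exactly those $P$ for which $\RHom_\sfK(P,-)\otimes_E P$ preserves coproducts.
\end{cor}

\begin{proof}
If this functor preserves coproducts, then Proposition~\ref{prop:smashing} and the assumption give \eqref{eq:gen}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
The relative setting of \cite[\S5]{BIS} calls for a set of objects $\sfX$ in place of $P$. In that case replace $\sfD(E)$ by the ind-completion of $\thick(\sfX)$, let $F$ be the colimit preserving extension of the inclusion $\thick(\sfX)\to\sfK$, and let $G$ be the restricted Yoneda functor. With `perfect' read as `compact', (A) and (B) hold by construction. The proofs of Lemma~\ref{lem:key}, Theorem~\ref{thm:main}, and Proposition~\ref{prop:smashing} then apply unchanged.
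\end{rem}

\end{document}
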